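\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\Fs}{\mathcal F_s}
\newcommand{\Fc}{\mathcal F_c}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\begin{document}

\title[Analytic smoothing for the Prandtl-Shercliff model]
{A Short Proof of Global Well-Posedness and Analytic Smoothing
for the 2D Prandtl-Shercliff Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prandtl-Shercliff model, global well-posedness, analyticity up to
the boundary}
\subjclass[2020]{76D10, 76D03, 35B65}

\begin{abstract}
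Li, Xu and Yang showed that small data in a weighted Sobolev space generate
global solutions of the two-dimensional Prandtl-Shercliff model, and that these
solutions become analytic up to the boundary, with radius of order $t$ in
$(t,x)$ and $\sqrt t$ in $z$. We give a short, self-contained proof of this
theorem. A single contraction, depending on two complex parameters, produces the
solution together with its analyticity in $(t,x)$. The normal derivatives are
then controlled by a scalar recursion. No higher-order energy estimate is
needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

The Prandtl-Shercliff model governs the boundary layer of a conducting fluid in
a strong magnetic field parallel to the wall. It was obtained from the MHD
equations by G\'erard-Varet and Prestipino \cite{GVP}. In the half-plane
$\R^2_+=\{(x,z);\ x\in\R,\ z>0\}$, with trivial outer flow, it reads
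\begin{equation}\label{eq:2D}
\left\{
\begin{aligned}
&\partial_tu+u\partial_xu+w\partial_zu-\partial_z^2u=\partial_xf,\\
&\partial_xu+\partial_z^2f=0,\qquad \partial_xu+\partial_zw=0,\\
&(u,w,f)|_{z=0}=(0,0,0),\qquad \lim_{z\to+\infty}(u,f)=(0,0),\\
&u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
Here $(u,w)$ is the velocity and $f$ is the tangential magnetic field.

Without the magnetic field one has the Prandtl equation, in which $w$ costs a
tangential derivative. That equation is well-posed in Sobolev spaces for
monotone data \cite{AWXY,MW}, whereas its linearization at a non-monotone shear
flow can be ill-posed \cite{GVD}. For the linearization of \eqref{eq:2D}, it was
found in \cite{GVP} that the term $\partial_xf$ is dissipative and compensates
for the lost derivative. Li, Xu and Yang \cite[Theorem 1.1]{LXY} then proved
that the nonlinear system is globally well-posed for small Sobolev data, and
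that it has an analytic smoothing effect in all variables.

The proof in \cite{LXY} starts from a weighted \emph{a priori} estimate, and
leaves existence and uniqueness to a standard regularization. Most of the work
concerns analyticity. The estimate is repeated for every derivative
$\partial_t^k\partial_x^m\partial_z^ju$ and summed with factorial weights. This
creates five families of remainders, which come from the nonlinearity, from the
traces of normal derivatives of $u$ and $f$, and from the time weights.

Our aim is to prove the same theorem without differentiating the energy
estimate. The argument has three steps.
\begin{enumerate}
\item The Fourier transform in $x$ and the sine transform in $z$ turn the linear
part of \eqref{eq:2D} into $\partial_t+\eta^2+\xi^2/\eta^2$. The system can then
be solved by contraction.
\item The same contraction solves the equation of $u(\lambda t,x+\mu t,z)$ for
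complex $(\lambda,\mu)$ near $(1,0)$. This gives analyticity in $(t,x)$.
\item As a function of $(\lambda,\mu,z/\sqrt t)$, the vector
$(u,\sqrt t\,\partial_zu,\sqrt t\,\partial_zf,t\,\partial_xf)$ solves a
first-order system whose coefficients do not depend on $t$. This system and
Cauchy's inequality bound the normal derivatives one after another.
\end{enumerate}

The tools have earlier sources. The function space, the coercivity of the linear
part in that space, and the weighted bound for the nonlinearity are due to
\cite[Section 2.1]{LXY}; we prove the versions that we need. Step (2) is the
parameter trick of Masuda \cite{Ma} and Angenent \cite{An}; see also
\cite{EPS,KKS}. Recovering normal derivatives from the equation is the classical
route to analyticity at a boundary; see \cite{Ko,CKV} for parabolic problems.
The norms used in step (3) are those of Nagumo's proof of the
Cauchy-Kovalevskaya theorem \cite{Na,Wa}. Our contribution is to put
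\eqref{eq:2D} in a form to which these tools apply uniformly in $t>0$.

\subsection{Notations}
We write $\comi z=(1+z^2)^{1/2}$, $L^2=L^2(\R^2_+)$ and $H^s_x=H^s(\R_x)$, and
we identify $H^1_xL^2_z$ with $L^2(\R_+;H^1_x)$. Function spaces are complex,
while data and solutions of \eqref{eq:2D} are real. We set
\begin{equation*}
Wv\defeq-\int_0^z\partial_xv\,d\tilde z,\qquad
B(u,v)\defeq u\,\partial_xv+(Wv)\,\partial_zu,
\end{equation*}
so that $w=Wu$ and the nonlinear term in \eqref{eq:2D} is $B(u,u)$. For
$\xi\in\R$ and $\eta>0$, let
\begin{equation*}
\hat h(\xi,\eta)=\Fs h(\xi,\eta)\defeq
\frac1\pi\int_{\R^2_+}e^{-ix\xi}\sin(z\eta)\,h(x,z)\,dx\,dz,
\end{equation*}
and define $\Fc h$ in the same way with $\cos(z\eta)$. Both transforms are
unitary on $L^2$. Finally, $D\defeq\eta\partial_\eta$.

\subsection{Function spaces and main result}
As in \cite{LXY}, let $\cH$ be the Hilbert space with norm
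\begin{equation*}
\norm h^2=\norm h_{\cH}^2\defeq
\norm h_{H^1_xL^2_z}^2+\norm{\comi z\partial_zh}_{H^1_xL^2_z}^2 .
\end{equation*}
Norms and inner products without a subscript are those of $\cH$. The subspace of
functions vanishing at $z=0$ is denoted by $\cH_0$.

By a \emph{solution} of \eqref{eq:2D} on $[0,T[$ we mean a function
$u\in L^\infty([0,T[;\cH_0)$, together with $w=Wu$ and some
$f\in L^1_{\rm loc}(]0,T[\times\overline{\R^2_+})$, such that the equations and
the initial condition hold in the sense of distributions, and the boundary
conditions on $f$ hold for almost every $(t,x)$. The latter make sense because
$\partial_z^2f=-\partial_xu$.

\begin{theorem}\label{thm:2D}
There are constants $\varepsilon_0,C_0>0$ with the following property. If
$u_0\in\cH_0$ and $\norm{u_0}_{\cH}\le\varepsilon_0$, then system \eqref{eq:2D}
has exactly one solution $u\in L^\infty([0,+\infty[;\cH)$. It is continuous in
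time with values in $\cH$, and
\begin{equation}\label{est:energy}
\forall\ t\ge0,\quad\norm{u(t)}_{\cH}\le\norm{u_0}_{\cH}.
\end{equation}
It is analytic in $(t,x,z)$ for $t>0$, up to the boundary, and
\begin{equation}\label{est:analytic}
\forall\ k,m,j\ge0,\quad
\sup_{t>0}t^{k+m+\frac j2}\norm{\partial_t^k\partial_x^m\partial_z^ju(t)}_{\cH}
\le\norm{u_0}_{\cH}\,C_0^{k+m+j}\,k!\,m!\,j!.
\end{equation}
\end{theorem}

\begin{remark}
Since $k!\,m!\,j!\le(k+m+j)!$, this contains all of \cite[Theorem 1.1]{LXY}. In
the uniqueness statement the competing solution need not be small. The paper
\cite{LXY} also has a separate theorem on a linearized three-dimensional system,
which we do not discuss.
\end{remark}

Section \ref{sec:proof} gives the basic estimates and then treats existence,
analytic smoothing and uniqueness, in that order. The letter $C$ stands for
absolute constants; in particular, they never depend on $t$.

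\section{Proof of Theorem \ref{thm:2D}}\label{sec:proof}

\subsection{Preliminaries: estimates in the weighted Sobolev space}
For $h\in\cH$ we have $h=-\int_z^\infty\partial_zh\,d\tilde z$, so the
Cauchy-Schwarz inequality gives
\begin{equation}\label{sup}
\sup_{z\ge0}\norm{h(\cdot,z)}_{H^1_x}\le C\norm h,\qquad
\norm{h(\cdot,z)}_{H^1_x}=o(z^{-\frac12})\ \text{ as }z\to+\infty .
\end{equation}
It also gives $\norm{Wh(\cdot,z)}_{L^2_x}\le z^{1/2}\norm h$. Since $H^1_x$ is
an algebra embedded in $L^\infty_x$, it follows that for $g,h\in\cH$,
\begin{equation}\label{algebra}
\norm{gh}+\norm{(g|_{z=0})\,h}+\norm{B(g,h)}_{L^2}\le C\norm g\,\norm h .
\end{equation}

We next express the $\cH$-norm in frequency variables. The operator
$J=z\partial_z+\frac12$, on its maximal domain in $L^2(\R_+)$, is the
skew-adjoint generator of the dilations $h\mapsto e^{s/2}h(e^s\,\cdot)$. Hence
\begin{equation}\label{hardy}
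\norm{z\partial_zh}_{L^2(\R_+)}^2
=\norm{Jh}_{L^2(\R_+)}^2+\tfrac14\norm h_{L^2(\R_+)}^2
\ge\tfrac14\norm h_{L^2(\R_+)}^2,
\end{equation}
which is Hardy's inequality. The sine and cosine transforms reverse dilations,
so they carry $J$ to $-(D+\frac12)$. By the equality in \eqref{hardy}, they
preserve the quantity on its left side. Combining this with the usual
description of $H^1_0(\R_+)$ and $H^1(\R_+)$ by these transforms, we see that
$\Fs:\cH_0\to\mathbb H$ and $\Fc:\cH\to\mathbb H$ are unitary, where $\mathbb H$
is the space with norm
\begin{equation*}
\norm\phi_{\mathbb H}^2\defeq\int_{\R^2_+}\comi\xi^2
\big(\comi\eta^2|\phi|^2+|D\phi|^2\big)\,d\xi\,d\eta .
\end{equation*}
We shall also use the rules $\Fs\partial_zh=-\eta\Fc h$ for $h\in\cH$, and
$\Fc\partial_zh=\eta\Fs h$ for $h\in\cH_0$.

Put
\begin{equation*}
\ell\defeq\Big(\eta^2+\frac{\xi^2}{\eta^2}\Big)^{\frac12},\qquad
\theta\defeq\frac{D\ell}{\ell}=\frac{\eta^4-\xi^2}{\eta^4+\xi^2}\in[-1,1],
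\end{equation*}
and define operators $\Lambda$, $P$ and $M$ by
\begin{equation*}
\Fs(\Lambda v)=\ell\hat v,\qquad
\Fc(Pv)=\frac{i\xi}{\eta}\hat v,\qquad
\Fs(Mv)=\frac{\xi^2}{\eta^2\ell^2}\hat v .
\end{equation*}
Thus $\Lambda^kv\in\cH_0$ means $\ell^k\hat v\in\mathbb H$, and $\Lambda$ is a
closed operator in $\cH_0$. Formally $\hat f=i\xi\eta^{-2}\hat u$, so that
$\partial_zf=Pu$ and \eqref{eq:2D} becomes
\begin{equation}\label{eq:abs}
\partial_tu+\Lambda^2u+B(u,u)=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Both directions of this reduction are justified below. Equations containing
$\Lambda$ are understood after applying $\Fs$, in $L^2(K)$ for each compact set
$K\subset\{\eta>0\}$. On such a set $\ell$ is bounded.

\begin{lemma}\label{lem:bil}
The operator $M$ is bounded on $\cH_0$. If $u,v,\Lambda v\in\cH_0$, then
\begin{gather}
\norm{\partial_zv}+\norm{Pv}+\norm{\Lambda^{-1}\partial_xv}
\le C\norm{\Lambda v},\label{mult}\\
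\partial_zPv=-\partial_xv,\qquad Wv=Pv-(Pv)|_{z=0},\label{PW}\\
\norm{\Lambda^{-1}B(u,v)}\le C\norm u\,\norm{\Lambda v}.\label{bil}
\end{gather}
\end{lemma}

\begin{proof}
The symbols $b_1=\eta/\ell$ and $b_2=\xi/(\eta\ell)$ satisfy $|b_1|,|b_2|\le1$,
$Db_1=(1-\theta)b_1$ and $Db_2=-(1+\theta)b_2$. They are therefore bounded
multipliers of $\mathbb H$. The symbol of $M$ is $b_2^2$, and
\begin{equation*}
\Fc\partial_zv=b_1\ell\hat v,\qquad \Fc Pv=ib_2\ell\hat v,\qquad
\Fs\Lambda^{-1}\partial_xv=ib_1b_2\ell\hat v .
\end{equation*}
This proves the first assertion and \eqref{mult}. Identities \eqref{PW} follow
from $\Fs\partial_zPv=-\eta\Fc Pv=-i\xi\hat v$. By \eqref{PW} and \eqref{sup},
\begin{equation*}
\norm{\comi zB(u,v)}_{H^1_xL^2_z}\le C\norm u\,\norm{Pv}
\le C\norm u\,\norm{\Lambda v}.
\end{equation*}
Hardy's inequality then shows that $A=\int_z^\infty B(u,v)\,d\tilde z$ belongs
to $\cH$, with $\norm A\le C\norm u\,\norm{\Lambda v}$. Since
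$\ell^{-1}\Fs B(u,v)=b_1\Fc A$, we obtain \eqref{bil}.
\end{proof}

Let $X$ be the Banach space of all $v\in C([0,+\infty[;\cH_0)$ such that
\begin{equation*}
|v|_X\defeq\sup_{t\ge0}\norm{v(t)}
+\Big(\int_0^\infty\norm{\Lambda v(t)}^2dt\Big)^{\frac12}<+\infty .
\end{equation*}

\begin{lemma}\label{lem:lin}
Let $u_0\in\cH_0$ and $G\in L^2(\R_+;\cH_0)$. The problem
$\partial_tv+\Lambda^2v=\Lambda G$, $v|_{t=0}=u_0$, has a unique solution
$v\in X$, and
\begin{equation}\label{lin}
\forall\ t\ge0,\quad\norm{v(t)}^2+\frac15\int_0^t\norm{\Lambda v}^2ds
\le\norm{u_0}^2+C\int_0^t\norm G^2ds .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is clear, as the problem is a linear ordinary differential equation
in each $L^2(K)$. For existence, suppose first that $\hat u_0$ and all
$\hat G(t)$ are supported in one compact set $K\subset\{\eta>0\}$. On the
corresponding closed subspace of $\cH_0$ the operator $\Lambda$ is bounded, so
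the problem has a solution there. With $\phi=\ell\hat v$ we have
\begin{equation*}
(\Lambda G,v)=\int_{\R^2_+}\comi\xi^2\Big(\comi\eta^2\hat G\,\overline\phi
+(D\hat G+\theta\hat G)\,\overline{(D\phi-\theta\phi)}\Big)d\xi\,d\eta .
\end{equation*}
Hence $|(\Lambda G,v)|\le C\norm G\,\norm{\Lambda v}$. The same formula with
$\Lambda v$ in place of $G$, together with $|\theta|\le1$ and \eqref{hardy} in
the variable $\eta$, gives
\begin{equation*}
\operatorname{Re}(\Lambda^2v,v)
=\int_{\R^2_+}\comi\xi^2\big((\eta^2+1-\theta^2)|\phi|^2+|D\phi|^2\big)
d\xi\,d\eta\ge\frac15\norm{\Lambda v}^2 .
\end{equation*}
Therefore $\frac d{dt}\norm v^2+\frac15\norm{\Lambda v}^2\le C\norm G^2$, and
\eqref{lin} follows.

Such data are dense. Indeed, one may multiply $\hat u_0$ and $\hat G$ by
$\chi_n=\chi(\xi/n)\chi(n^{-1}\log\eta)$, where $\chi\in C_c^\infty(\R)$ and
$\chi(0)=1$; then $\chi_n\to1$ boundedly and $|D\chi_n|\le C/n$. By \eqref{lin}
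the corresponding solutions converge in $X$, which settles the general case.
\end{proof}

\subsection{Global existence for system \eqref{eq:2D}}
For $\rho>0$ let
\begin{equation*}
\Omega_\rho\defeq\big\{\zeta=(\lambda,\mu)\in\mathbb C^2;\
|\lambda-1|<\rho,\ |\mu|<\rho\big\}.
\end{equation*}
A holomorphic map from $\Omega_\rho$ to a Banach space is determined by its
values at real points. Identities between such maps thus need to be checked only
for real $\zeta$.

\begin{proposition}\label{prop:fix}
There is an absolute constant $0<r<1$ such that, if $\norm{u_0}$ is small
enough, then \eqref{eq:abs} has a real solution $u\in X$ satisfying
\eqref{est:energy}, and there is a holomorphic map
$\Omega_{2r}\ni\zeta\mapsto v_\zeta\in X$ with $|v_\zeta|_X\le C\norm{u_0}$ and
\begin{equation}\label{param}
v_\zeta(t,x,z)=u(\lambda t,x+\mu t,z)\quad\text{for real }\zeta\in\Omega_{2r}.
\end{equation}
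\end{proposition}

\begin{proof}
Consider the problem
\begin{equation}\label{eq:par}
\partial_tv+\lambda\Lambda^2v-\mu\partial_xv+\lambda B(v,v)=0,\qquad
v|_{t=0}=u_0 .
\end{equation}
Its solutions in $X$ are the fixed points of $\Phi_\zeta$, where $\Phi_\zeta(v)$
is the solution given by Lemma \ref{lem:lin} for
\begin{equation*}
G=(1-\lambda)\Lambda v+\mu\Lambda^{-1}\partial_xv-\lambda\Lambda^{-1}B(v,v).
\end{equation*}
By \eqref{mult}, \eqref{bil} and \eqref{lin}, there is an absolute constant
$C_1\ge1$ such that, for $r\le\frac12$ and $\zeta\in\Omega_{2r}$, we have
$|\Phi_\zeta(0)|_X\le C_1\norm{u_0}$ and
\begin{equation*}
|\Phi_\zeta(v)-\Phi_\zeta(\tilde v)|_X
\le C_1\big(2r+|v|_X+|\tilde v|_X\big)|v-\tilde v|_X .
\end{equation*}
Take $r=1/(8C_1)$ and assume $C_1\norm{u_0}\le r/4$. Then $\Phi_\zeta$ maps the
ball $\{|v|_X\le r\}$ into itself, with Lipschitz constant $\frac12$. Its fixed
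point $v_\zeta$ obeys $|v_\zeta|_X\le2C_1\norm{u_0}\le r/2$. The iterates
$\Phi_\zeta^n(0)$ are polynomials in $\zeta$ and converge uniformly on
$\Omega_{2r}$, so $v_\zeta$ is holomorphic in $\zeta$.

The function $u=v_{(1,0)}$ solves \eqref{eq:abs}, and it is real because the
iterates are. For real $\zeta$, the right side of \eqref{param} solves
\eqref{eq:par} and has $X$-norm at most $2|u|_X\le r$, so it equals $v_\zeta$.
Finally, apply \eqref{lin} to $u$, with $G=-\Lambda^{-1}B(u,u)$. Since
$\norm G\le C\norm{u_0}\,\norm{\Lambda u}$, the last term of \eqref{lin} is
absorbed when $\norm{u_0}$ is small. This gives \eqref{est:energy}.
\end{proof}

We now fix $t>0$ and rewrite the equation as a first-order system in $z$. For
$\zeta\in\Omega_r$ define
\begin{equation*}
Y_1\defeq v_\zeta(t),\qquad Y_2\defeq\sqrt t\,\partial_zY_1,\qquad
Y_3\defeq\sqrt t\,PY_1,\qquad Y_4\defeq MN,
\end{equation*}
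where
\begin{equation}\label{def:N}
N\defeq\partial_\lambda Y_1+Y_1\partial_\mu Y_1+(Y_3-Y_3|_{z=0})\,Y_2 .
\end{equation}

\begin{lemma}\label{lem:Y}
The map $Y=(Y_1,\dots,Y_4):\Omega_r\to(\cH)^4$ is well defined and holomorphic.
It satisfies $\norm{Y(\zeta)}\le C\norm{u_0}$ and
\begin{equation}\label{sys}
\sqrt t\,\partial_zY
=\big(Y_2,\ N-Y_4,\ -\partial_\mu Y_1,\ \partial_\mu Y_3\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (The bound).} Let $I(\zeta)=t^{-1}\int_0^tv_\zeta(s)\,ds$. Both
$I$ and $\Lambda I$ are holomorphic from $\Omega_{2r}$ to $\cH_0$, and
$\sqrt t\,\norm{\Lambda I}\le|v_\zeta|_X$ by the Cauchy-Schwarz inequality. For
real $\zeta$ and real $\kappa$ near $1$, formula \eqref{param} gives
$v_{\kappa\zeta}(s)=v_\zeta(\kappa s)$, and hence
$\kappa I(\kappa\zeta)=t^{-1}\int_0^{\kappa t}v_\zeta(s)\,ds$. Differentiating
at $\kappa=1$, we find
\begin{equation*}
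Y_1=(1+\lambda\partial_\lambda+\mu\partial_\mu)I,
\end{equation*}
first for real $\zeta$ and then for all $\zeta$. Thus $\Lambda Y_1$ is
holomorphic with values in $\cH_0$, and Cauchy's inequality yields
\begin{equation*}
\norm{Y_1}+\norm{\partial_\lambda Y_1}+\norm{\partial_\mu Y_1}
+\sqrt t\,\norm{\Lambda Y_1}\le C\norm{u_0}\quad\text{on }\Omega_r .
\end{equation*}
By \eqref{mult}, $Y_2$ and $Y_3$ are holomorphic and bounded by $C\norm{u_0}$.
By \eqref{algebra}, so is $N$. Each term of \eqref{def:N} vanishes at $z=0$, so
$N\in\cH_0$, and the same conclusion holds for $Y_4=MN$.

\textit{Step 2 (The system).} Both sides of \eqref{sys} are holomorphic with
values in $(L^2)^4$, so we may take $\zeta$ real. Then \eqref{param} shows that
$\partial_\mu=t\partial_x$ on $Y_1$ and $Y_3$. The first component of
\eqref{sys} is the definition of $Y_2$, and the third follows from \eqref{PW}.
Equation \eqref{eq:abs} holds at every time, since $B(u,u)$ is continuous in
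time with values in $L^2$. Hence, by \eqref{param} and \eqref{PW},
\begin{equation}\label{N}
N=t\big(\partial_tu+B(u,u)\big)(\lambda t,x+\mu t,z)=-t\Lambda^2Y_1 .
\end{equation}
It follows that $\hat Y_4=-t\xi^2\eta^{-2}\hat Y_1$, and therefore
\begin{gather*}
\Fs(N-Y_4)=-t\eta^2\hat Y_1=\Fs(\sqrt t\,\partial_zY_2),\\
\Fc(\sqrt t\,\partial_zY_4)=-t^{\frac32}\xi^2\eta^{-1}\hat Y_1
=\Fc(t\partial_xY_3).
\end{gather*}
These are the second and fourth components.
\end{proof}

\begin{proof}[Completing the proof of existence]
Set $w=Wu$ and $f=\int_0^zPu\,d\tilde z$. Then $u,w,f$ vanish at $z=0$, and
$\partial_zw=\partial_z^2f=-\partial_xu$. Take $\zeta=(1,0)$ in \eqref{sys}. The
fourth component and $Y_4|_{z=0}=0$ give $t\partial_xf=Y_4\in\cH_0$. In view of
\eqref{N}, the second component is then the first equation of \eqref{eq:2D}.
Finally, as $z\to+\infty$, estimate \eqref{sup} gives $u\to0$ and, for each
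$t>0$,
\begin{equation*}
\norm{f(t,\cdot,z)}_{L^\infty_x}^2
\le2\norm{f(t,\cdot,z)}_{L^2_x}\norm{\partial_xf(t,\cdot,z)}_{L^2_x}
=O(z^{\frac12})\,o(z^{-\frac12})\to0 .
\end{equation*}
So $u$ solves \eqref{eq:2D}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}: analytic smoothing effect}
For a holomorphic map $F$ from $\Omega_r$ to $\cH$ or $(\cH)^4$, Nagumo's norms
are
\begin{equation*}
[F]_j\defeq\sup_{\zeta\in\Omega_r}d(\zeta)^j\norm{F(\zeta)},\qquad
d(\zeta)\defeq r-\max\{|\lambda-1|,|\mu|\}.
\end{equation*}
They satisfy
\begin{equation}\label{nagumo}
\begin{gathered}
{}[F]_{j+1}\le[F]_j,\qquad
[FG]_{i+j}+[(F|_{z=0})G]_{i+j}\le C[F]_i[G]_j,\\
[\partial_\lambda F]_{j+1}+[\partial_\mu F]_{j+1}\le C(j+1)[F]_j .
\end{gathered}
\end{equation}
The first line follows from $d\le1$ and \eqref{algebra}. For the second, use
Cauchy's inequality on the circle of radius $d(\zeta)/(j+2)$ about $\zeta$, in
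the variable $\lambda$ or $\mu$. On that circle $d\ge\frac{j+1}{j+2}d(\zeta)$,
and so $\norm F\le e\,d(\zeta)^{-j}[F]_j$.

\begin{proof}[Proof of \eqref{est:analytic}]
Fix $t>0$, and put $Y^{(j)}=(\sqrt t\,\partial_z)^jY/j!$ and $a_j=[Y^{(j)}]_j$.
Differentiating \eqref{sys} $j$ times in $z$ gives
\begin{equation*}
(j+1)Y^{(j+1)}=\big(Y_2^{(j)},\ N^{(j)}-Y_4^{(j)},\
-\partial_\mu Y_1^{(j)},\ \partial_\mu Y_3^{(j)}\big),
\end{equation*}
where, by \eqref{def:N} and Leibniz's formula,
\begin{equation*}
N^{(j)}=\partial_\lambda Y_1^{(j)}-(Y_3|_{z=0})Y_2^{(j)}
+\sum_{i=0}^j\Big(Y_1^{(i)}\partial_\mu Y_1^{(j-i)}+Y_3^{(i)}Y_2^{(j-i)}\Big).
\end{equation*}
Starting from Lemma \ref{lem:Y}, these formulas show by induction that every
$Y^{(j)}$ is holomorphic with values in $(\cH)^4$. Each term on the right
contains at most one derivative in $\zeta$. By \eqref{nagumo} that derivative
costs a factor $j+1$, which cancels the one on the left. Thus, for an absolute
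constant $C_2\ge1$,
\begin{equation*}
a_{j+1}\le C_2\Big(a_j+\sum_{i=0}^ja_ia_{j-i}\Big).
\end{equation*}
The sums $S_n=\sum_{j\le n}(4C_2)^{-j}a_j$ therefore satisfy
$S_{n+1}\le a_0+\frac14(S_n+S_n^2)$. By Lemma \ref{lem:Y}, we have
$a_0\le C\norm{u_0}\le\frac12$ if $\varepsilon_0$ is small. Induction then gives
$S_n\le2a_0$ for all $n$, and in particular $a_j\le2a_0(4C_2)^j$.

By \eqref{param} and Cauchy's inequality on $\Omega_{r/2}$, where $d\ge r/2$,
\begin{align*}
t^{k+m+\frac j2}\norm{\partial_t^k\partial_x^m\partial_z^ju(t)}
&=j!\,\norm{\partial_\lambda^k\partial_\mu^mY_1^{(j)}(1,0)}
\le k!\,m!\,j!\,(2/r)^{k+m+j}a_j\\
&\le C_3\norm{u_0}\,(8C_2/r)^{k+m+j}\,k!\,m!\,j!,
\end{align*}
with an absolute constant $C_3\ge1$. For $k+m+j\ge1$ this gives
\eqref{est:analytic} with $C_0=8C_2C_3/r$. The remaining case is
\eqref{est:energy}. Since $\cH\subset L^\infty$, analyticity up to the boundary
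follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}: uniqueness}
The last step requires no smallness.

\begin{proposition}\label{prop:uniq}
Two solutions of \eqref{eq:2D} on $[0,T[$ with the same initial datum coincide.
\end{proposition}

\begin{proof}
\textit{Step 1 (Reduction to \eqref{eq:abs}).} Let $u$ be a solution. By
\eqref{algebra}, $B(u,u)$ is bounded in $L^2$. Extend $u$, $f$ and $B(u,u)$ as
odd functions of $z$. The equation $\partial_z^2f=-\partial_xu$ persists across
$z=0$ because $f|_{z=0}=0$. The first equation of \eqref{eq:2D} persists too.
Indeed $u|_{z=0}=0$, and since $\partial_zu\in L^2$, a cutoff near the wall
shows that its weak form admits test functions which merely vanish at $z=0$.
Eliminating $f$, we get
\begin{equation*}
\partial_z^2\big(\partial_tu-\partial_z^2u+B(u,u)\big)=-\partial_x^2u
\quad\text{on }\,]0,T[\times\R^2 .
\end{equation*}
Taking the Fourier transform and dividing by $-\eta^2$ on $\{\eta>0\}$ gives
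\eqref{eq:abs}.

\textit{Step 2 (An $L^2$ estimate).} Let $h=u_1-u_2$ be the difference of two
solutions. Then $\partial_th+\Lambda^2h=-R$ and $h|_{t=0}=0$, where
\begin{equation*}
R=\big(u_2\partial_x+(Wu_2)\partial_z\big)h+h\,\partial_xu_1
+(Wh)\,\partial_zu_1
\end{equation*}
is bounded in $L^2$. Write the energy identity in $L^2(K)$ and let $K$ exhaust
$\{\eta>0\}$. This gives
\begin{equation}\label{L2}
\frac12\norm{h(t)}_{L^2}^2+\int_0^t\norm{\ell\hat h}_{L^2}^2ds
=-\int_0^t(R,h)_{L^2}\,ds .
\end{equation}
The transport term in $R$ contributes nothing: the field $(u_2,Wu_2)$ is
divergence free, and the boundary term at height $z$ is $O(z^{-1/2})$ by
\eqref{sup}. The Fourier transform in $x$ of $Wh(\cdot,z)$ has modulus
\begin{equation*}
\sqrt{\tfrac2\pi}\,\Big|\xi\int_0^\infty\frac{1-\cos z\eta}{\eta}\,
\hat h\,d\eta\Big|
\le C\Big(\int_0^\infty\frac{\xi^2\,d\eta}{\eta^4+\xi^2}\Big)^{\frac12}
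\norm{\ell\hat h}_{L^2_\eta}
\le C|\xi|^{\frac14}\norm{\ell\hat h}_{L^2_\eta},
\end{equation*}
so $\sup_z\norm{Wh(\cdot,z)}_{H_x^{-1/4}}\le C\norm{\ell\hat h}_{L^2}$. Put
$q=\norm{\comi\xi^{1/4}\hat h}_{L^2}$. Since $H_x^{1/4}\subset L^4_x$, and since
elements of $H^1_x$ are multipliers of $H_x^{1/4}$, the last two terms of $R$
give
\begin{equation*}
|(R,h)_{L^2}|\le C\norm{u_1}\big(q^2+q\,\norm{\ell\hat h}_{L^2}\big).
\end{equation*}
Moreover $\ell^2\ge2|\xi|$, so
$q^2\le\norm h_{L^2}^2+\norm h_{L^2}\norm{\ell\hat h}_{L^2}$. Young's inequality
now yields
\begin{equation*}
|(R,h)_{L^2}|\le\norm{\ell\hat h}_{L^2}^2
+C\big(1+\norm{u_1}^4\big)\norm h_{L^2}^2 .
\end{equation*}
By \eqref{L2} and Gronwall's lemma, $h=0$. The difference of the two magnetic
fields is then affine in $z$ and vanishes at $0$ and $+\infty$, so it is zero as
well.
\end{proof}

With Proposition \ref{prop:uniq}, all assertions of Theorem \ref{thm:2D} are
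proved.

\end{document}
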